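\documentclass[a4paper,11pt,oneside,reqno]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[]{A staircase domain with an oscillating principal Robin eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(R^\alpha_\Omega)$ be the lowest eigenvalue of the Laplacian in a bounded Lipschitz domain $\Omega$ under the condition $\partial_\nu u+\alpha u=0$. Dietze and Pankrashkin showed that $E(R^\alpha_\Omega)/\alpha^2$ may fail to converge as $\alpha\to-\infty$. We give a short proof of their theorem. It uses one explicit planar domain, one piecewise linear test function and one integration by parts.
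\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded Lipschitz domain $\Omega\subset\RR^n$, $n\ge2$, with outer unit normal $\nu$ and surface measure $\sigma$. The Robin Laplacian $R^\alpha_\Omega$ with parameter $\alpha\in\RR$ acts as $-\Delta$ subject to $\partial_\nu u+\alpha u=0$ on $\partial\Omega$. Its lowest eigenvalue is
\begin{equation}\label{eq-min}
E(R^\alpha_\Omega)=\inf_{0\ne u\in H^1(\Omega)}\frac{r^\alpha_\Omega(u,u)}{\|u\|^2_{L^2(\Omega)}},
\quad
r^\alpha_\Omega(u,u):=\int_\Omega|\nabla u|^2\dd x+\alpha\int_{\partial\Omega}u^2\dd\sigma,
\end{equation}
where all functions may be taken real-valued.

The study of the regime $\alpha\to-\infty$ was motivated by reaction-diffusion problems \cite{los}; see \cite{BFK} for a survey. In this regime the ratio $E(R^\alpha_\Omega)/\alpha^2$ is always bounded \cite{bkl,kobp}. It tends to $-1$ for $C^1$ domains \cite{lz}, and for corner domains it has a limit determined by the tangent cones \cite{bp,LP}. Whether a limit exists for every Lipschitz domain was asked by Bucur, Freitas and Kennedy \cite[Open Problem~4.17]{BFK}. Dietze and Pankrashkin \cite[Thm.~1]{DP} showed that it need not. The aim of this note is a simpler proof of their result, which we state with explicit intervals.

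\begin{theorem}[Dietze--Pankrashkin]\label{thm1}
Put $I':=[-19,-5]$ and $I'':=[-4,-\frac14]$. One can find a bounded Lipschitz domain $\Omega\subset\RR^2$ and negative numbers $\beta'_k\to-\infty$ and $\beta''_k\to-\infty$ with
\[
\frac{E(R_\Omega^{\beta'_k})}{(\beta'_k)^2}\in I',
\qquad
\frac{E(R_\Omega^{\beta''_k})}{(\beta''_k)^2}\in I''
\qquad\text{for all }k\in\NN.
\]
In particular, $E(R^\alpha_\Omega)/\alpha^2$ has no limit as $\alpha\to-\infty$.
\end{theorem}

The proof in \cite{DP}, the only earlier one known to us, analyzes a model operator on an unbounded block in three regimes of $\alpha$, by comparison with a sector, by analytic perturbation theory and by tubular coordinates. The blocks are then glued using Dirichlet--Neumann bracketing, and the result is localized to a bounded domain. From \cite{DP} we keep the idea of letting rescaled copies of one shape accumulate at a boundary point and tuning $\alpha$ to one copy at a time. None of the steps just listed is needed here.

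Our shape is a narrow well, and each well is dug into the flat floor of the previous one. If $1/|\alpha|$ is the depth of a well, a linear function in that well makes the ratio at most $-5$. If $1/|\alpha|$ is the half-width of its floor, the divergence theorem keeps the ratio at least $-4$. Two features make this second bound short. The walls are monotone, so a single vector field of length at most $\sqrt2$ controls the given well and all larger ones, however steep they are. The wells shrink so fast that all smaller ones are disposed of by the Cauchy--Schwarz inequality. Estimating a boundary integral by a transversal vector field is a classical device, see \cite[Thm.~1.5.1.10]{gris}, and \cite{pank} for a use in Robin asymptotics.

Section~\ref{sec2} recalls a trace inequality and defines $\Omega$. The two eigenvalue bounds are proved in Subsections~\ref{ssec31} and~\ref{ssec32} and combined in Subsection~\ref{ssec33}. Subsection~\ref{ssec34} discusses the smoothness of the boundary and higher dimensions.

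\section{Preparatory constructions}\label{sec2}

We use three textbook facts about a bounded Lipschitz domain $\Omega\subset\RR^2$, see \cite[Chaps.~2 and~3]{necas}. The space $C^\infty(\overline\Omega)$ is dense in $H^1(\Omega)$, the divergence theorem holds for Lipschitz vector fields, and the trace map $H^1(\Omega)\to L^4(\partial\Omega)$ is bounded. The last fact and the Cauchy--Schwarz inequality give a constant $C$, depending only on $\Omega$, such that
\begin{equation}\label{eq-trace}
\int_S u^2\dd\sigma\le\sigma(S)^{1/2}\|u\|^2_{L^4(\partial\Omega)}\le C\sigma(S)^{1/2}\|u\|^2_{H^1(\Omega)}
\end{equation}
for all measurable $S\subset\partial\Omega$ and all $u\in H^1(\Omega)$.

To define the domain, set $\eps_1:=\frac1{16}$ and $\eps_{k+1}:=\eps_k^4$. Fix a non-decreasing Lipschitz function $\varphi$ equal to $0$ on $[0,1]$ and to $16$ on $[2,\infty)$, for instance the one that is affine on $[1,2]$. Put
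\[
h(x):=\sum_{k=1}^\infty\eps_k\,\varphi\Big(\frac{|x|}{\eps_k}\Big),
\qquad
\Omega:=\big\{(x,y)\in\RR^2:\ |x|<1,\ h(x)<y<5\big\},
\]
and let $\Gamma\subset\partial\Omega$ be the graph of $h$ over $(-1,1)$, see Fig.~\ref{fig1}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8]
\def\stairs{(-5,2.8)--(-3.6,2.8)--(-2.6,0.9)--(-0.9,0.9)--(-0.6,0.27)
--(-0.2,0.27)--(-0.13,0.08)--(-0.04,0.08)--(0,0)--(0.04,0.08)--(0.13,0.08)
--(0.2,0.27)--(0.6,0.27)--(0.9,0.9)--(2.6,0.9)--(3.6,2.8)--(5,2.8)}
\fill[gray!25] \stairs--(5,3.5)--(-5,3.5)--cycle;
\draw[gray,->] (-5.3,0)--(5.5,0) node[right]{$x$};
\draw[very thick] \stairs;
\draw[dotted] (0.9,0.9)--(0.9,0) node[below]{$2\eps_{k+1}$};
\draw[dotted] (2.6,0.9)--(2.6,0) node[below]{$\eps_k$};
\draw[dotted] (3.6,2.8)--(3.6,0) node[below]{$2\eps_k$};
\node at (0,2.4) {$\Omega$};
\node at (-3.5,1.6) {$\Gamma$};
\end{tikzpicture}
\caption{The domain $\Omega$ near the origin (not to scale).}\label{fig1}
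\end{figure}

The function $h$ is even and non-decreasing on $[0,1]$, with $h(0)=0$ and $h\le16\sum_k\eps_k<2$. The $k$th summand has the same Lipschitz constant as $\varphi$ and varies only where $\eps_k\le|x|\le2\eps_k$. These sets are disjoint, so $h$ is Lipschitz and $\Omega$ is a bounded Lipschitz domain. Moreover, for every $k$,
\begin{align}
h(x)&\ge16\eps_k &&\text{if } |x|\ge2\eps_k,\label{eq-deep}\\
h'(x)&=0 &&\text{if } 2\eps_k^4<|x|<\eps_k.\label{eq-flat}
\end{align}

\section{Proof of Theorem~\ref{thm1}}

Throughout this section we write $\alpha=-a$ with $a>0$.

\subsection{An upper bound}\label{ssec31}

\begin{lemma}\label{lem-up}
For every $k\in\NN$ and every $a\ge1/(16\eps_k)$,
\[
E(R^{-a}_\Omega)\le\frac{3}{(16\eps_k)^2}-\frac{a}{2\eps_k}.
\]
\end{lemma}

\begin{proof}
Write $\eps:=\eps_k$ and $\ell:=16\eps$. Let $\lambda$ denote the right-hand side, so that $\lambda=3/\ell^2-8a/\ell<0$. Take $u(x,y):=\max\{\ell-y,0\}$. By \eqref{eq-deep}, the part of $\Omega$ where $u\ne0$ lies in the rectangle $(-2\eps,2\eps)\times(0,\ell)$. Hence
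\[
\int_\Omega|\nabla u|^2\dd x\dd y\le4\eps\ell,
\qquad
0<\|u\|^2_{L^2(\Omega)}\le\frac43\,\eps\ell^3.
\]
Each of the two halves of $\Gamma$ rises from height $0$ to height at least $\ell$, and $\dd\sigma\ge|\mathrm{d}y|$ along it. Therefore
\[
\int_{\partial\Omega}u^2\dd\sigma\ge2\int_0^\ell(\ell-y)^2\dd y=\frac23\,\ell^3.
\]
Since $\lambda<0$, we obtain
\[
r^{-a}_\Omega(u,u)\le4\eps\ell-\frac23\,a\ell^3=\lambda\cdot\frac43\,\eps\ell^3\le\lambda\|u\|^2_{L^2(\Omega)},
\]
and \eqref{eq-min} gives the claim.
\end{proof}

\subsection{A lower bound}\label{ssec32}

\begin{lemma}\label{lem-low}
There is $N\in\NN$ such that for every $k>N$ and every $a\in[3,1/\eps_k]$,
\[
E(R^{-a}_\Omega)\ge-3a^2-\frac{a}{\eps_k}.
\]
\end{lemma}

\begin{proof}
Write $\eps:=\eps_k$ and $\chi(t):=\max\{-1,\min\{t,1\}\}$. The Lipschitz vector field
\[
F(x,y):=\big(\chi(x/\eps),\,\chi(y-3)\big)
\]
satisfies $|F|^2\le2$ and $\diver F\le1/\eps+1$. On the sides $x=\pm1$ and on the top $y=5$ we have $F\cdot\nu=1$. On $\Gamma$ we have $y<2$ and $\nu=(h',-1)/\sqrt{1+h'^2}$. As $xh'(x)\ge0$, it follows that
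\[
F\cdot\nu=\frac{1+|h'(x)|\min\{|x|/\eps,1\}}{\sqrt{1+h'(x)^2}}\quad\text{a.e.\ on }\Gamma.
\]
This quantity is positive, and it is at least $1$ whenever $|x|\ge\eps$ or $h'(x)=0$. By \eqref{eq-flat}, we thus have $F\cdot\nu\ge1$ a.e.\ on $\partial\Omega\setminus S$, where $S:=\Gamma\cap\{|x|\le2\eps^4\}$. Consequently, for $u\in C^\infty(\overline\Omega)$,
\begin{equation}\label{eq-split}
a\int_{\partial\Omega}u^2\dd\sigma\le a\int_{\partial\Omega}u^2F\cdot\nu\dd\sigma+a\int_Su^2\dd\sigma.
\end{equation}

To the first term we apply the divergence theorem and the inequality $2a\,uF\cdot\nabla u\le\frac45|\nabla u|^2+\frac54a^2|F|^2u^2$:
\begin{align*}
a\int_{\partial\Omega}u^2F\cdot\nu\dd\sigma
&=\int_\Omega\big(2a\,uF\cdot\nabla u+a\,u^2\diver F\big)\dd x\dd y\\
&\le\frac45\|\nabla u\|^2_{L^2(\Omega)}+\Big(\frac52a^2+\frac a\eps+a\Big)\|u\|^2_{L^2(\Omega)}.
\end{align*}
For the second term, note that $\sigma(S)\le4\eps^4\sqrt{1+\|h'\|_\infty^2}$ and $a\le1/\eps$. So \eqref{eq-trace} gives, with $C'$ depending only on $\Omega$,
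\[
a\int_Su^2\dd\sigma\le C'\eps\|u\|^2_{H^1(\Omega)}\le\frac15\|\nabla u\|^2_{L^2(\Omega)}+\frac15\|u\|^2_{L^2(\Omega)},
\]
provided that $k>N$, where $N$ is chosen with $C'\eps_N\le\frac15$.

Insert both estimates into \eqref{eq-split} and use $a+\frac15\le\frac12a^2$ for $a\ge3$. The result is
\[
r^{-a}_\Omega(u,u)\ge-\Big(3a^2+\frac a\eps\Big)\|u\|^2_{L^2(\Omega)}.
\]
This extends to all $u\in H^1(\Omega)$ by density, and \eqref{eq-min} gives the claim.
\end{proof}

\subsection{Choosing the two sequences}\label{ssec33}

Let $k>N$. Then $k\ge2$, so $1/(16\eps_k)\ge3$, and both lemmas apply to every $a$ between $1/(16\eps_k)$ and $1/\eps_k$. At the two endpoints they give
\begin{align*}
-19=-3-16&\le\frac{E(R^{-a}_\Omega)}{a^2}\le3-8=-5 &&\text{for } a=\frac1{16\eps_k},\\
-4=-3-1&\le\frac{E(R^{-a}_\Omega)}{a^2}\le\frac3{256}-\frac12<-\frac14 &&\text{for } a=\frac1{\eps_k}.
\end{align*}
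Hence Theorem~\ref{thm1} holds with $\beta'_k:=-1/(16\eps_{N+k})$ and $\beta''_k:=-1/\eps_{N+k}$.\qed

\subsection{Concluding remarks}\label{ssec34}

As in \cite{DP}, the boundary can be made $C^\infty$ away from one point. Choose $\varphi\in C^\infty$, so that $h$ is smooth for $x\ne0$, and round off the four right angles of $\Omega$ by small convex arcs. The proof of Lemma~\ref{lem-up} is unaffected. On each arc the field $F$ is the constant vector $(\pm1,\pm1)$ lying in the same quadrant as $\nu$. Thus $F\cdot\nu=|\nu_1|+|\nu_2|\ge1$ there, and the proof of Lemma~\ref{lem-low} also remains valid.

The passage to dimension $n\ge3$ is the one indicated in \cite{DP}. Separation of variables gives
\[
E(R^\alpha_{\Omega\times(0,1)^{n-2}})=E(R^\alpha_\Omega)+(n-2)E(R^\alpha_{(0,1)}),
\]
and $E(R^\alpha_{(0,1)})/\alpha^2\to-1$ as $\alpha\to-\infty$, see \cite[Sec.~2]{bkl}. So the ratio has no limit for $\Omega\times(0,1)^{n-2}$ either.

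The longer analysis in \cite{DP} also yields information that is not part of their theorem and is not reproved here: it places the two intervals near $-1/\sin^2\theta'$ and $-1/\sin^2\theta''$ for prescribed angles $\theta'$ and $\theta''$, and it provides an unbounded smooth example.

\end{document}
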